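# Compact homogeneous CR manifolds and minuscule weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Alekseevsky–Spiro classification of simply connected compact homogeneous Levi non-degenerate CR manifolds of hypersurface type. Such a manifold is a standard circle bundle over a flag manifold, or covers a Morimoto–Nagano space, or belongs to one of five families fibred over Hermitian symmetric spaces. The main step uses the longest element $w_0$ of the Weyl group: the contact form of a non-standard structure is a multiple of a root or of $\omega-w_0\omega$, with $\omega$ minuscule. The proof also yields all non-standard invariant CR structures and their holomorphic fibrations over flag manifolds, and it corrects the original tables in a few places.

## 1. Introduction

By a *CR structure* on a manifold $M$ we mean a contact distribution $\mathcal D$ with a complex structure $J$ whose eigendistributions are involutive. Our CR structures are therefore of hypersurface type and Levi non-degenerate. We call $M$ *homogeneous* if a Lie group of CR automorphisms acts transitively on it.

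Throughout, $M$ is compact, simply connected and homogeneous. By Montgomery's theorem [10], if a connected Lie group is transitive on a compact simply connected manifold, so is a maximal compact subgroup. Hence $M=G/L$, where $G$ and $L$ are compact and connected and $G$ acts almost effectively.

There are two classical sources of examples. An invariant contact structure makes $M$ a circle bundle over a flag manifold $G/K$ [5], and every invariant complex structure of $G/K$ lifts to $\mathcal D$. These lifts are the *standard* CR structures. Next, if $N=G/H$ is a compact rank one symmetric space, the sphere bundles $S(N)\subset TN=G^{\mathbb C}/H^{\mathbb C}$ are homogeneous real hypersurfaces. They are the *Morimoto–Nagano spaces* [11].

Azad, Huckleberry and Richthofer [4] showed that these spaces govern the general case, through holomorphic fibrations. The complete classification is due to Alekseevsky and Spiro [2]. Their proof first treats the manifolds with several invariant contact structures. For the others it examines root subsystems type by type and then enumerates painted Dynkin graphs. The purpose of this paper is to replace that analysis by a short argument.

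We now state the results. In §2 we recall that $(M,\mathcal D)$ is determined by $\mathfrak g$ and a linear form $\theta$ on a Cartan subalgebra, taken up to a factor. In §3 we construct CR structures for the pairs in the two tables below. Groups are given up to local isomorphism, forms up to automorphisms, and weights are written as in [6].

**Table 1**

| no. | $G$ | $\theta$ | $L$ | $N=G/H$ |
|---|---|---|---|---|
| 1 | $SO_{k+1}$, $k\ge2$ | $\varepsilon_1$ | $SO_{k-1}$ | $S^k$ |
| 2 | $SU_n$, $n\ge3$ | $\varepsilon_1-\varepsilon_n$ | $U_{n-2}$ | $\mathbb CP^{n-1}$ |
| 3 | $Sp_n$, $n\ge3$ | $\varepsilon_1+\varepsilon_2$ | $Sp_1\cdot Sp_{n-2}$ | $\mathbb HP^{n-1}$ |
| 4 | $F_4$ | short root | $Spin_7$ | $\mathbb OP^2$ |
| 5 | $G_2$ | short root | $SU_2$ | $S^6=G_2/SU_3$ |
| 6 | $Spin_7$ | $\varepsilon_1+\varepsilon_2+\varepsilon_3$ | $SU_3$ | $S^7=Spin_7/G_2$ |

**Table 2**

| no. | $G$ | $\theta$ | $L$ | $F=G/Q$ | $k$ |
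|---|---|---|---|---|---|
| I | $SU_n$, $n\ge3$ | $\omega_1+\omega_{n-1}$ | $T^1\cdot SU_{n-2}$ | $Gr_2(\mathbb C^n)$ | 2 |
| II | $SU_p\times SU_q$, $p,q\ge2$, $p+q>4$ | $\omega_1+\omega_{p-1}+\omega'_1+\omega'_{q-1}$ | $T^1\cdot U_{p-2}\cdot U_{q-2}$ | $Gr_2(\mathbb C^p)\times Gr_2(\mathbb C^q)$ | 3 |
| III | $SU_n$, $n\ge5$ | $\omega_2+\omega_{n-2}$ | $T^1\cdot SU_2\cdot SU_2\cdot SU_{n-4}$ | $Gr_4(\mathbb C^n)$ | 5 |
| IV | $SO_{10}$ | $\omega_4+\omega_5$ | $T^1\cdot SO_6$ | $SO_{10}/T^1\cdot SO_8$ | 7 |
| V | $E_6$ | $\omega_1+\omega_6$ | $T^1\cdot SO_8$ | $E_6/T^1\cdot SO_{10}$ | 9 |

As in [2], a *CRF fibration* is an equivariant holomorphic map of $M$ onto a flag manifold of positive dimension with an invariant complex structure. We call $M$ *primitive* if it has none. The next two theorems are proved in §§3–5.

**Theorem 1.1.** *For a simply connected compact homogeneous CR manifold $(M=G/L,\mathcal D,J)$, one of the following holds.*

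a) *The CR structure is standard.*

b) *$(G,\theta)$ is in Table 1, and $M$ is the universal covering of a Morimoto–Nagano space $S(N)$.*

c) *$(G,\theta)$ is in Table 2, and $M$ has a CRF fibration over $F$ whose fibre is covered by a Morimoto–Nagano space $S(S^k)$. The CR structure is determined by the complex structure of $F$ and the CR structure of the fibre.*

**Theorem 1.2.** *Fix a row of either table and, for Table 2, an invariant complex structure on $F$. These data determine a family $J_t$, $t\in\mathbb C$, $|t|<1$, of distinct invariant CR structures on $(M,\mathcal D)$. The structure $J_0$ is standard. The others are non-standard, of type b) for Table 1 and of type c) for Table 2. Up to sign, every non-standard invariant CR structure belongs to one of these families.*

Rows 2 and I describe the same contact manifold, which therefore carries three families. In §6 we find all CRF fibrations.

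**Theorem 1.3.** *Suppose that $J$ is non-standard.*

1. *$M$ is primitive exactly in row 1 with $k\ge3$ and in rows 3–6.*
2. *In rows II–V every CRF fibration factors through $M\to F$, and this is the only one with primitive fibre.*
3. *In row 1 with $k=2$ there are two CRF fibrations, both over $\mathbb CP^1$. In row 2 there are two, both over $\mathbb CP^{n-1}$. In row I there are five: one over $F$, two over $\mathbb CP^{n-1}$, and two with fibre $S^1$ over $SU_n/T^1\cdot U_{n-2}$.*

Several ingredients are borrowed. From [2] we take the infinitesimal set-up, the division into cases according to whether $\theta$ is a multiple of a root, the pairing of roots that differ by a multiple of $\theta$, and the change of Cartan subalgebra in §4. The orthogonality in Lemma 5.1 is [2, Lemma 6.7], with a different proof.

Sums of two strongly orthogonal roots, and the corresponding products of two reflections, are familiar in the theory of spherical varieties [8], [9]. In [9] these reflections are read off from Akhiezer's classification in rank one [1], which was simplified by Brion [7]. That classification is closely related to the present one, but we do not use it.

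The new step is Lemma 5.2: one such reflection forces $w_0$ to be induced by a symmetry of the CR structure. Apart from root systems and $\mathfrak{sl}_2$-modules, the proof needs only the classical fact that the spaces $N$ of Table 1 are isotropic. No structure constants are computed.

Finally, our statements differ in four details from the arXiv text of [2], to which we refer throughout. None of them changes the three classes of CR manifolds.

- Row 5 is missing from [2] and [3]. It describes the $SO_7$-invariant structures of $S(S^6)$, regarded as $G_2$-invariant ones.
- Row 2 is listed there as primitive, but $SL_n/GL_{n-1}$ maps holomorphically onto $\mathbb CP^{n-1}$.
- In rows II–V the fibre is $S(\mathbb RP^k)$, which is doubly covered by $S(S^k)$; see §6.2.
- The centre of a disc need not be the only standard structure. For instance, $S(S^3)$ lies over $\mathbb CP^1\times\mathbb CP^1$ and has two, up to sign.

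## 2. Basic facts about homogeneous CR manifolds

### 2.1 Contact forms

Gothic letters denote **complexified** Lie algebras, and a bar denotes conjugation with respect to $\operatorname{Lie}G$. Let $B$ be an invariant symmetric form on $\mathfrak g$, negative definite on $\operatorname{Lie}G$, and put $|X|^2=-B(X,\bar X)$. When $\mathfrak g$ is simply laced we arrange that $(\alpha,\alpha)=2$ for all roots.

Since $L$ is compact and connected, $\mathcal D$ is the kernel of an invariant 1-form. Up to a factor, this form is $\theta=B(Z,\cdot)$, where $iZ\in\operatorname{Lie}G$, $Z\perp\mathfrak l$ and $[Z,\mathfrak l]=0$. The kernel of
$$\Omega(X,Y)=\theta([X,Y])=B([Z,X],Y)$$
is the centralizer $\mathfrak k$ of $Z$. The contact condition therefore says that $\mathfrak k=\mathfrak l\oplus\mathbb CZ$.

In particular $\mathfrak l=\mathfrak k\cap\ker\theta$, so $(\mathfrak g,\theta)$ determines the simply connected contact manifold $M$. An ideal on which $\theta$ vanishes lies in $\mathfrak l$, and hence is zero. Conversely, if $\mathfrak g$ is semisimple, any integral weight $\theta$ that is non-zero on each simple ideal defines such a manifold.

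Let $\mathfrak g_j$ be the $j$-eigenspace of $\operatorname{ad}Z$; we call $j$ the *degree*. Put $\mathfrak m=\bigoplus_{j\ne0}\mathfrak g_j$. Then $\overline{\mathfrak g_j}=\mathfrak g_{-j}$, $\ker\theta=\mathfrak l\oplus\mathfrak m$, and $\Omega$ is symplectic on $\mathfrak m$.

### 2.2 Legendrian subalgebras

**Definition 2.1.** A subalgebra $\mathfrak q=\mathfrak l\oplus V$ is *Legendrian* if $V\subset\mathfrak m$ and $\dim V=\frac12\dim\mathfrak m$. It is *standard* if $[Z,\mathfrak q]\subset\mathfrak q$.

Taking for $V$ the $(-i)$-eigenspace of $J$ identifies the invariant CR structures on $\mathcal D$ with the Legendrian subalgebras satisfying $V\cap\bar V=0$. Changing the sign of $J$ replaces $\mathfrak q$ by $\bar{\mathfrak q}$.

The two meanings of "standard" agree. Indeed, if $[Z,V]\subset V$, the subalgebra $\mathfrak k+V$ defines an invariant complex structure on $G/K$, where $K$ is the centralizer of $Z$. Conversely, such a complex structure is given by a parabolic subalgebra $\mathfrak k+V$ with nilradical $V$, and then $\mathfrak l+V$ is Legendrian.

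We shall classify all non-standard Legendrian subalgebras, without imposing $V\cap\bar V=0$. The advantage is that the complex group $\{e^{z\operatorname{ad}Z}\}$ acts on them.

### 2.3 Roots

Fix a maximal torus whose complexified Lie algebra $\mathfrak t$ contains $Z$, and regard $\theta$ as an element of $\mathfrak t^*$. Let $R$ be the root system, $W$ the Weyl group, and $R_0=R\cap\theta^\perp$ the root system of $\mathfrak k$. Choose root vectors with $[E_\alpha,E_{-\alpha}]=\alpha^\vee$, and simple roots $\alpha_i$ for which $\theta$ is dominant.

The subalgebra $\mathfrak t_0=\mathfrak t\cap\ker\theta$ lies in $\mathfrak l$. For $\lambda\in\mathfrak t^*$, let $\mathfrak g^\lambda,\mathfrak m^\lambda,\mathfrak q^\lambda,V^\lambda$ be the $\mathfrak t_0$-weight spaces of weight $\lambda|_{\mathfrak t_0}$. The root vectors in $\mathfrak g^\lambda$ are those whose roots lie on the line $\lambda+\mathbb R\theta$.

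Let $\mathfrak q$ be Legendrian. Since $\theta([\mathfrak q,\mathfrak q])=0$, the space $V$ is Lagrangian for $\Omega$, which pairs $\mathfrak m^\lambda$ with $\mathfrak m^{-\lambda}$. Hence
$$\dim V^\lambda+\dim V^{-\lambda}=\dim\mathfrak m^\lambda,\tag{2.1}$$
$$E_\alpha,\ E_{-\alpha}\in\mathfrak q\ \Longrightarrow\ \alpha\in R_0.\tag{2.2}$$

We use the following standard facts on root systems (see [6]).

- **(R1)** The stabilizer of $\theta$ in $W$ is generated by the reflections in $R_0$.
- **(R2)** Suppose that all degrees are integers. Then $\mathfrak g_1$ is a direct sum of irreducible $\mathfrak k$-modules, whose lowest weights are the simple roots of degree 1. If $\mathfrak g$ is simple, the piece of top degree is irreducible. These modules remain irreducible over $\mathfrak l$, since $Z$ acts on them by scalars.
- **(R3)** If $\mathfrak g$ is simple and not of type $A$, exactly one simple root is not orthogonal to the highest root $\mu$. It differs from $\mu$.

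## 3. Construction of non-standard CR structures

### 3.1 Sphere bundles

Let $N=G/H$ be in Table 1, with the metric induced by $-B$. The group $H$ is transitive on the unit sphere of $T_oN=\mathfrak h^\perp\cap\operatorname{Lie}G$. So $G$ is transitive on $S(N)$. At a unit vector $iZ\in T_oN$, the canonical contact form of $S(N)$ is a multiple of $B(Z,\cdot)$. The fibres of $S(N)\to N$ are Legendrian submanifolds, so $\mathfrak h$ is a Legendrian subalgebra.

In rows 1–3 we may take for $iZ$ an elementary real skew-symmetric matrix, which gives the listed $\theta$. In rows 4–6 the centre of $\mathfrak k$ is one-dimensional, and $\theta$ is determined by $\mathfrak l$. For Table 1 we put $\mathfrak g'=\mathfrak g$ and $\mathfrak n=0$.

### 3.2 Fibred examples

In Table 2, the component of $\theta$ in each simple factor is a sum $\omega_i+\omega_{i'}$ of two minuscule weights. Let $\eta$ be a form whose components are $\pm(\omega_i-\omega_{i'})$, with any choice of signs. On a positive root, $\omega_i$ and $\omega_{i'}$ take only the values $0$ and $1$. So all degrees lie between $-2$ and $2$, and $(\eta,\alpha)$ is $0$ for roots of even degree and $\pm1$ for roots of odd degree. Put
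$$\mathfrak g'=\mathfrak g_{-2}+\mathfrak g_0+\mathfrak g_2,\qquad \mathfrak n=\bigoplus_{(\eta,\alpha)=1}\mathbb CE_\alpha .$$
Then $\mathfrak p=\mathfrak g'+\mathfrak n$ is parabolic with abelian nilradical $\mathfrak n$. It defines a Hermitian symmetric space $F=G/Q$, and the choices of $\mathfrak n$ are the invariant complex structures of $F$.

A root of degree $-2$ is the sum of the lowest root $-\mu$ of its factor and of simple roots from $R_0$. Thus the Dynkin graph of $\mathfrak g'$ is the extended Dynkin graph of $\mathfrak g$ with the nodes $i,i'$ removed. This gives the column $F$ of Table 2.

The components that contain a node $-\mu$ form a graph of type $A_1$, $A_1+A_1$, $A_3$, $D_4$, $D_5$ in rows I–V respectively. They define an ideal $\mathfrak{so}_{k+1}$ of $\mathfrak g'$ containing $\mathfrak g_{\pm2}$. This ideal contains $Z$, because $\theta-\mu$ is zero or a root of degree 2.

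The form $\theta$ equals $-2$ on the nodes $-\mu$ and vanishes on the others. The nodes $-\mu$ are those of the vector representation of $\mathfrak{so}_{k+1}$, up to triality if $k=7$. So $(\mathfrak{so}_{k+1},\theta)$ is the pair in row 1.

Write $\mathfrak g'=\mathfrak{so}_{k+1}\oplus\mathfrak c$, where the complementary ideal $\mathfrak c$ lies in $\mathfrak l$. Put $\mathfrak h=\mathfrak{so}_k\oplus\mathfrak c$, with $\mathfrak{so}_k$ as in §3.1. Then $\mathfrak h+\mathfrak n$ is a Legendrian subalgebra of $\mathfrak g$.

### 3.3 The families of CR structures

For both tables, let $\mathfrak m'_+$ and $\mathfrak m'_-$ be the parts of $\mathfrak g'$ of positive and negative degree. The *models* are the Legendrian subalgebras
$$\mathfrak q_z=e^{z\operatorname{ad}Z}(\mathfrak h+\mathfrak n)=e^{z\operatorname{ad}Z}\mathfrak h+\mathfrak n,\qquad z\in\mathbb C .$$

**Proposition 3.1.** *Each $\mathfrak q_z$ is non-standard, and it defines a CR structure if and only if $\operatorname{Re}z\ne0$. For some $d>0$ it depends only on $t=e^{-dz}$, and the dependence is holomorphic and injective. Its limits at $t=0$ and $t=\infty$ are the standard subalgebras $\mathfrak l+\mathfrak m'_++\mathfrak n$ and $\mathfrak l+\mathfrak m'_-+\mathfrak n$.*

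*Proof.* For $X=\sum X_j\in\mathfrak m$ we have $\Omega(X,\bar X)=-\sum j|X_j|^2$. Let $0\ne X\in\mathfrak h\cap\mathfrak m$. Since $\bar{\mathfrak h}=\mathfrak h$,
$$\sum j|X_j|^2=0.\tag{3.1}$$
For $Y=e^{z\operatorname{ad}Z}X$ it follows that
$$\Omega(Y,\bar Y)=-\sum j\,\bigl(e^{2j\operatorname{Re}z}-1\bigr)|X_j|^2 .$$
If $\operatorname{Re}z\neq0$, all coefficients in this sum are non-zero and have the same sign. So $\Omega(Y,\bar Y)\ne0$ and $\bar Y\notin\mathfrak q_z$. As $\mathfrak n\cap\bar{\mathfrak n}=0$, we obtain a CR structure. If $\operatorname{Re}z=0$, then $e^{z\operatorname{ad}Z}\mathfrak h$ is stable under conjugation, and we do not.

By (3.1), $\mathfrak h\cap\mathfrak m$ meets neither $\mathfrak m'_+$ nor $\mathfrak m'_-$. It is therefore the graph of an isomorphism $\varphi:\mathfrak m'_+\to\mathfrak m'_-$, and it is not stable under $Z$.

Let $\varphi_{jl}:\mathfrak g_j\to\mathfrak g_{-l}$ be the components of $\varphi$. The automorphism $e^{z\operatorname{ad}Z}$ carries the graph of $\varphi$ to that of $\sum e^{-(j+l)z}\varphi_{jl}$. Scale $Z$ so that the degrees are integers, and let $d$ be the greatest common divisor of the numbers $j+l$ with $\varphi_{jl}\ne0$. The remaining assertions follow. ∎

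We let $J_t$, $|t|<1$, be the CR structures obtained in this way. The conjugate of $\mathfrak q_z$ is the model with parameter $-\bar z$ and with $\bar{\mathfrak n}$ in place of $\mathfrak n$. So, up to sign, every model CR structure is some $J_t$.

For Table 1, $\mathfrak q_z$ is the isotropy algebra of the point $\exp(zZ)\cdot o\in G^{\mathbb C}/H^{\mathbb C}$. It thus gives the CR structure of the $G$-orbit of this point, a Morimoto–Nagano space. In rows 5 and 6 this orbit coincides, by dimension, with the orbit of $SO_7$ or $SO_8$ in the complex quadric.

For Table 2 we have $\mathfrak q_z\subset\mathfrak p$, so $M\to F$ is holomorphic. The fibre $Q/L$ carries the structure defined by $e^{z\operatorname{ad}Z}\mathfrak{so}_k\subset\mathfrak{so}_{k+1}$, which is that of $S(S^k)$.

Theorems 1.1 and 1.2 are now reduced to the following statement, proved in §4 and §5.

**Theorem 3.2.** *If $\mathfrak q$ is a non-standard Legendrian subalgebra, then $(\mathfrak g,\theta)$ is in Table 1 or Table 2, and $\mathfrak q$ is a model.*

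## 4. Classification when the contact form is a multiple of a root

Let $\theta$ be a positive multiple of a root $\delta$. Then $\mathfrak g$ is simple, and we scale so that $Z=\delta^\vee$. Put $\mathfrak s=\langle E_\delta,Z,E_{-\delta}\rangle$.

A root is primitive in the root lattice. So each weight space $\mathfrak g^\gamma$ with $\gamma\in R\setminus\{\pm\delta\}$ is spanned by a single $\delta$-string, and is an irreducible $\mathfrak s$-module. By (2.1), $V^0=\mathbb Cx$ is a line in $\langle E_\delta,E_{-\delta}\rangle$. Every $\mathfrak q^\gamma$ is stable under $\operatorname{ad}x$.

If $x$ is a multiple of $E_{\pm\delta}$, it acts on each $\mathfrak g^\gamma$ as one Jordan block. Its invariant subspaces are then spanned by root vectors, and $\mathfrak q$ is standard. Hence
$$x=E_\delta+aE_{-\delta},\qquad a\ne0,$$
and the same holds for the models.

The automorphism $e^{z\operatorname{ad}Z}$ multiplies $a$ by $e^{-4z}$. So every family of models has a member containing the given $x$. Moreover $\rho=e^{(\pi i/2)\operatorname{ad}Z}$ sends $x$ to $-x$. It therefore interchanges the two eigenlines of $x$ in each two-dimensional $\mathfrak g^\gamma$.

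### 4.1 Short roots of $B_n$ ($n\ge2$), $C_n$ ($n\ge3$) and $F_4$

These are row 1 with $k=2n$, and rows 3 and 4. A string has at most three roots, and a string with one root lies in $R_0$.

In a string with three roots, the middle root $\gamma$ lies in $R_0$. So $\mathfrak q^\gamma$ contains the plane $\langle E_\gamma,[x,E_\gamma]\rangle$. The same is true for $-\gamma$, and (2.1) shows that $\mathfrak q^\gamma$ equals this plane.

The strings with two roots span $\mathfrak g_1+\mathfrak g_{-1}$. This space is zero for $B_n$, so there $x$ determines $\mathfrak q$.

For $C_n$ and $F_4$ only one simple root lies outside $R_0$, and the $\mathfrak l$-modules $\mathfrak g_{\pm1}$ are irreducible by (R2). By (2.1), the submodule $U=\mathfrak q\cap(\mathfrak g_1+\mathfrak g_{-1})$ has dimension $\dim\mathfrak g_1$. So it projects isomorphically onto $\mathfrak g_1$ or onto $\mathfrak g_{-1}$. Fix a root $\gamma$ of degree 1. Then $\mathfrak q^\gamma$ is a line, hence an eigenline of $x$, and it generates $U$.

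Thus $x$ and this eigenline determine $\mathfrak q$. If $\mathfrak q_z$ is a model containing $x$, then $\mathfrak q$ is $\mathfrak q_z$ or $\rho\,\mathfrak q_z=\mathfrak q_{z+\pi i/2}$.

### 4.2 Long roots, and the short root of $G_2$

Here $[\mathfrak l,\mathfrak s]=0$ and $\mathfrak g_{\pm2}=\mathbb CE_{\pm\delta}$. Let $\mathfrak g_{\rm odd}$ be the sum of the pieces of odd degree. Since $x$ is semisimple, we may fix an automorphism $c$ in the group generated by $\exp\operatorname{ad}\mathfrak s$ with $c(x)\in\mathbb CZ$. Then
$$c(\mathfrak q)=\mathfrak k+U,$$
where $U$ is a $\mathfrak k$-submodule of $\mathfrak g_{\rm odd}$ of half its dimension. In particular, $U$ is spanned by root vectors.

If $\gamma$ is a root of degree 1, so is $\delta-\gamma$. As $E_{\pm\delta}\notin c(\mathfrak q)$, it follows that $U$ contains neither $\mathfrak g_1$ nor $\mathfrak g_{-1}$, unless these are zero.

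For the short root of $G_2$, the four modules $\mathfrak g_{\pm1},\mathfrak g_{\pm3}$ are irreducible of dimension 2. Hence $U=\mathfrak g_3+\mathfrak g_{-3}$. So $x$ determines $\mathfrak q$, which is a model of row 5.

If $\delta$ is long, then $\mathfrak g_{\rm odd}=\mathfrak g_1+\mathfrak g_{-1}$, and $\mathfrak g_1$ must be zero or reducible. By (R2) and (R3), $\mathfrak g=\mathfrak{sl}_n$. If $n=2$, then $\mathfrak q=\mathbb Cx$ is a model of row 1.

Let $n\ge3$. In terms of matrix units, $\mathfrak g_1=A_+\oplus A_-$ with $A_+=\langle e_{1j}\rangle$ and $A_-=\langle e_{jn}\rangle$, $1<j<n$. So $U$ is one of
$$A_++\bar A_-,\qquad \bar A_++A_-,\qquad A_++\bar A_+,\qquad A_-+\bar A_- .\tag{4.1}$$

The first two spaces are $\mathfrak s$-stable and are the two choices of $\mathfrak n$ in row I. They give the models $\mathfrak l+\mathbb Cx+\mathfrak n$.

The last two give subalgebras distinguished by the eigenline $\mathfrak q^{\varepsilon_1-\varepsilon_2}$ of $x$. A model of row 2 containing $x$ is one of these two, since by (3.1) it contains no root vector of non-zero degree. Its image under $\rho$ is the other. This proves Theorem 3.2 in the present case.

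## 5. Classification when the contact form is not a multiple of a root

### 5.1 Mixed roots

Call a root $\alpha$ *mixed* if neither $E_\alpha$ nor $E_{-\alpha}$ lies in $\mathfrak q$. Mixed roots exist, for otherwise $V$ would be spanned by root vectors, by dimension, and $\mathfrak q$ would be standard.

**Lemma 5.1.** *Let $\alpha$ be mixed. There is a root $\beta\perp\alpha$ with $\alpha+\beta\in\mathbb R\theta$, and a number $a\ne0$, such that $\mathfrak q$ contains*
$$u=E_\alpha+aE_{-\beta},\qquad v=E_{-\alpha}+a^{-1}E_\beta .$$
*Moreover, $s_\alpha s_\beta\in W$ is induced by an automorphism of $\mathfrak g$ that preserves $\mathfrak q$.*

*Proof.* The line $\alpha+\mathbb R\theta$ misses the origin and contains at most two roots. Indeed, among three roots on it two would form an acute angle, and their difference would be a root parallel to $\theta$.

Both $V^{\pm\alpha}$ are proper subspaces of $\mathfrak m^{\pm\alpha}$. By (2.1), the line therefore contains a second root $-\beta\notin R_0$, and $\mathfrak q^\alpha$, $\mathfrak q^{-\alpha}$ are one-dimensional. They are spanned by vectors
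$$u=a'E_\alpha+aE_{-\beta},\qquad v=b'E_{-\alpha}+bE_\beta,\qquad ab\ne0 .$$

The vector $\alpha+\beta$ is parallel to $\theta$, so it is not a root, and
$$h=[u,v]=a'b'\alpha^\vee-ab\,\beta^\vee .$$
From $\theta(h)=0$ and $\theta(\beta^\vee)\ne0$ we get $a'b'\ne0$, so we may take $a'=b'=1$. The numbers $\alpha(h)$ and $-\beta(h)$ are equal because $h\in\mathfrak t_0$. They are not zero, because $h$ is a non-zero combination of $\alpha^\vee$ and $\beta^\vee$. Hence $u,h,v$ span a subalgebra $\mathfrak s\simeq\mathfrak{sl}_2$ of $\mathfrak q$.

Consider the $\mathfrak s$-module $\bigoplus_{r\in\mathbb Z}\mathfrak q^{r\alpha}$, whose $r$-th summand has weight $2r$. Its weight 2 space is the line $\mathbb Cu$. So $\mathfrak s$ is its only non-trivial irreducible summand, and $\mathfrak q^{\pm2\alpha}=0$. By (2.1), $\mathfrak g^{2\alpha}=0$.

Now $\alpha-\beta$ has the same restriction to $\mathfrak t_0$ as $2\alpha$, so it is not a root. Thus neither of $\alpha\pm\beta$ is a root. It follows that $\alpha\perp\beta$ and that the two root subalgebras commute. Also $\theta(\alpha^\vee)=\theta(\beta^\vee)$, whence $ab=1$.

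Finally, $e^{\operatorname{ad}u}e^{-\operatorname{ad}v}e^{\operatorname{ad}u}$ preserves $\mathfrak q$, and it is the product of the usual representatives of $s_\alpha$ and $s_\beta$. ∎

By the lemma, $\theta$ is a multiple of a sum of two roots. So $\mathfrak g$ is semisimple, with at most two simple factors. Let $w_0\in W$ be the longest element and put $\iota=-w_0$. This involution permutes the simple roots.

**Lemma 5.2.** *We have $\iota\theta=\theta$, and $E_\gamma\in\mathfrak q$ if and only if $E_{-\iota\gamma}\in\mathfrak q$. In particular, every root outside $R_0$ that is fixed by $\iota$ is mixed.*

*Proof.* The element $w=s_\alpha s_\beta$ of Lemma 5.1 sends $\theta$ to $-\theta$. As $\theta$ is dominant, $-\theta$ is the antidominant point of its orbit. So $w_0\theta=-\theta$ too.

By (R1), $w^{-1}w_0$ is a product of reflections in $R_0$. These are induced by products of elements of $\exp\operatorname{ad}\mathfrak l$, which preserve $\mathfrak q$. Hence $w_0$ is induced by an automorphism preserving $\mathfrak q$. This gives the equivalence, and the last assertion follows from (2.2). ∎

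### 5.2 The contact form

**Proposition 5.3.** *The pair $(\mathfrak g,\theta)$ is in row 1 with $k$ odd, in row 6, or in one of the rows II–V. With $\theta$ scaled as in the proof, no simple root with $\theta(\alpha_i^\vee)=1$ is mixed.*

*Proof.* **Two simple factors.** By Lemma 5.1, a mixed root is proportional to the component of $\theta$ in its factor. The highest roots $\mu,\mu'$ of the two factors are mixed, by Lemma 5.2. So we may take $\theta=\mu+\mu'$, and the only mixed roots are $\pm\mu,\pm\mu'$.

If a factor were not of type $A$, the simple root singled out by (R3) would be fixed by $\iota$, hence mixed, which is impossible. We obtain row II, or row 1 with $k=3$.

**One simple factor.** Let $\nu$ be the highest short root, all roots being called short in the simply laced case. It is fixed by $\iota$, and $(\theta,\nu)>0$, so it is mixed. By Lemma 5.1 we may scale $\theta$ so that
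$$\theta=\nu+\beta,\qquad\beta\in R,\quad\beta\perp\nu .\tag{5.1}$$
Write $\theta=\sum c_i\omega_i$, and write the highest coroot as $\nu^\vee=\sum m_i\alpha_i^\vee$. The $c_i$ are non-negative integers, the $m_i$ are positive integers, and
$$\sum m_ic_i=\theta(\nu^\vee)=2 .\tag{5.2}$$

Suppose that $\alpha_i$ is mixed and $c_i=1$. By Lemma 5.1 there is a root $\gamma\perp\alpha_i$ with $\alpha_i+\gamma\in\mathbb R\theta$. Evaluating on $\alpha_i^\vee$ gives $\alpha_i+\gamma=2\theta$. Then $|\alpha_i|^2+|\gamma|^2=4|\theta|^2\ge8|\nu|^2$. This is impossible, since no root has square length greater than $3|\nu|^2$.

By Lemma 5.2, a node with $c_i=1$ is therefore not fixed by $\iota$. Since $\iota\theta=\theta$, equation (5.2) leaves only
$$\theta=\omega_i+\iota\omega_i,\qquad m_i=1 .$$
The condition $m_i=1$ says that $\omega_i$ is minuscule. We compare the list of minuscule weights with (5.1), which requires $\theta-\nu$ to be a root.

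| $\mathfrak g$ | $\theta=\omega_i+\iota\omega_i$ | outcome |
|---|---|---|
| $A_{n-1}$ | $\varepsilon_1+\dots+\varepsilon_i-\varepsilon_{n+1-i}-\dots-\varepsilon_n$, $2i\le n$ | $i=2$: row 1 if $n=4$, row III if $n\ge5$ |
| $B_n$ | $\varepsilon_1+\dots+\varepsilon_n$ | $n=3$: row 6 (for $n=2$, $\theta$ is a root) |
| $C_n$ | $2\varepsilon_1$ | excluded, as $\theta$ is a root |
| $D_n$, $n\ge4$ | $2\varepsilon_1$ | row 1 |
| $D_n$, $n\ge4$ even | $\varepsilon_1+\dots+\varepsilon_{n-1}\pm\varepsilon_n$ | $n=4$: row 1, by triality |
| $D_n$, $n\ge5$ odd | $\varepsilon_1+\dots+\varepsilon_{n-1}$ | $n=5$: row IV |
| $E_6$ | $\omega_1+\omega_6$ | row V |
| $E_7$ | $2\omega_7$ | excluded, as $(\theta,\theta)=6\ne4$ |

The types $G_2$, $F_4$ and $E_8$ have no minuscule weight. ∎

### 5.3 The subalgebra

Let $u,v,a$ be given by Lemma 5.1 for $\alpha=\nu$, or for $\alpha=\mu$ if there are two factors. Let $U\subset V$ be the $\mathfrak l$-module generated by $u$ and $v$. We claim that
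$$\mathfrak q=\mathfrak l+U+\mathfrak n\tag{5.3}$$
for one of the choices of $\mathfrak n$ in §3. It suffices to find an $\mathfrak n\subset V$ and to show that $\dim(U+\mathfrak n)\ge\dim V$.

In row 6 we have $\mathfrak n=0$, $u\in\mathfrak g_1+\mathfrak g_{-2}$ and $v\in\mathfrak g_{-1}+\mathfrak g_2$. These four pieces are irreducible $\mathfrak{sl}_3$-modules of dimension 3. So $\dim U\ge6=\dim V$.

In the other rows $\mathfrak g$ is simply laced, $\dim V=\dim\mathfrak g_1+\dim\mathfrak g_2$, and $U\subset\mathfrak g_2+\mathfrak g_{-2}$. The projection $U\to\mathfrak g_2$ is onto. For simple $\mathfrak g$ this holds because $\mathfrak g_2$ is irreducible, and for two factors because $\mathfrak g_2=\langle E_\mu,E_{\mu'}\rangle$. This settles row 1, where $\mathfrak g_1=0$.

A simple factor with non-zero part of degree 1 has two simple roots of that degree, $\alpha_i$ and $\alpha_{i'}=\iota\alpha_i$. They are not mixed, by Proposition 5.3. By Lemma 5.2, $\mathfrak q$ therefore contains either $E_{\alpha_i},E_{-\alpha_{i'}}$ or $E_{-\alpha_i},E_{\alpha_{i'}}$. By (R2), these two pairs generate, as $\mathfrak l$-modules, the two choices for the component of $\mathfrak n$ in this factor. As $\dim\mathfrak n=\dim\mathfrak g_1$, the claim follows.

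By (5.3), $\mathfrak q$ is determined by $\mathfrak n$ and $a$. The same is true of the models, since they are non-standard Legendrian subalgebras. The automorphism $e^{z\operatorname{ad}Z}$ preserves $\mathfrak n$ and multiplies $a$ by $e^{-z(\theta,\theta)}$. So some model has the same $\mathfrak n$ and the same $a$ as $\mathfrak q$, and it coincides with $\mathfrak q$. This completes the proof of Theorem 3.2, and hence of Theorems 1.1 and 1.2. ∎

## 6. Holomorphic fibrations

### 6.1 Proof of Theorem 1.3

A flag manifold with an invariant complex structure has the form $G^{\mathbb C}/P_1$. The map $gL\mapsto gP_1$ is well defined and holomorphic exactly when $\mathfrak q\subset\mathfrak p_1$. So CRF fibrations correspond to proper parabolic subalgebras $\mathfrak p_1\supset\mathfrak q$.

*Row 1 with $k\ge3$, and rows 3–6.* Here $\mathfrak q$ is conjugate to the semisimple algebra $\mathfrak h$. The centralizer of $\mathfrak h$ is zero, because $\mathfrak h$ has no centre and fixes no non-zero vector of $T_oN$. A semisimple subalgebra of a proper parabolic subalgebra lies in a Levi factor, and commutes with its non-zero centre. Hence $M$ is primitive.

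*Rows II–V.* The algebra $\mathfrak p_1\cap\operatorname{Lie}G$ is compact of maximal rank, and its complexification contains $\mathfrak t_0$. The centralizer of $\mathfrak t_0$ is $\mathfrak t$, so $Z\in\mathfrak p_1$. Thus $\mathfrak p_1$ contains every $\mathfrak q_z$ and both limits in Proposition 3.1. Hence $\mathfrak p_1\supset\mathfrak p$.

The fibre of $M\to F$ is primitive by the previous case. If $\mathfrak p_1\ne\mathfrak p$, the fibre of $M\to G^{\mathbb C}/P_1$ maps holomorphically onto the flag manifold $P_1/P$, so it is not primitive.

*The remaining cases.* Here $\mathfrak g=\mathfrak{sl}_n$, and $\mathfrak p_1$ is the stabilizer of a flag of $\mathfrak q$-invariant subspaces of $\mathbb C^n$. For $n=2$ these subspaces are the two eigenlines of $x$.

For $n\ge3$ we use (4.1). In row 2, $\mathfrak q$ is the stabilizer of a line and a complementary hyperplane, and it has no other proper invariant subspace. In row I, up to duality, $\mathfrak q$ is the stabilizer of two lines $\ell_1,\ell_2$. Its proper invariant subspaces are $\ell_1$, $\ell_2$ and $\ell_1+\ell_2$, which form the five flags of the statement. ∎

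### 6.2 Complements

The remaining assertions of [2, §1] can be read off from the above.

*The fibre.* In Table 2 take $G$ simply connected. The weight $\theta$ has the value 1 on some simple coroot. So the character $e^\theta$ of $K$ has connected kernel, and this kernel is $L$. On $Spin_{k+1}$ the weight $\theta$ is $\varepsilon_1$ if $k=2$, and $2\varepsilon_1$ if $k\ge3$. Hence $Q/L$ is $S(S^2)=SO_3$ in row I and $S(\mathbb RP^k)$ in rows II–V.

If any invariant CR structure makes $M\to F$ holomorphic, then $V$ lies in $\mathfrak p\cap\mathfrak m$ and so contains its $\Omega$-annihilator $\mathfrak n$. Such structures therefore correspond bijectively to the invariant CR structures on the contact distribution of the fibre. Standard ones correspond to standard ones.

*Painted Dynkin graphs.* In each simple factor of Table 2 with $i\ne i'$, label the two nodes so that $E_{-\alpha_i}\in\mathfrak n$. Delete $i'$ from the extended Dynkin graph, paint $-\mu$ grey and paint $\alpha_i$ black. For a factor $A_1$ keep only the grey node $-\mu$. The results are the CR-graphs I–V of [2, Definition 1.7]. The holomorphic subspace of $J_0$ is spanned by the root vectors outside $\mathfrak k$ that are positive for this new base.

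*Other contact structures.* The vector $Z'$ of any invariant contact structure on $M$ centralizes $\mathfrak l$ and is orthogonal to it. So it lies in $\mathfrak g^0\cap\mathfrak t_0^\perp$. This space is $\mathbb CZ$, unless $\theta$ is a multiple of a root $\delta$, in which case it is the algebra $\mathfrak s$ of §4. The centralizer of $\mathfrak l$ in $\mathfrak s$ is stable under $\operatorname{ad}Z$ and under conjugation, so it is $\mathbb CZ$ or $\mathfrak s$.

Hence the invariant contact structure is unique, except when $\delta$ is long or $\mathfrak g=G_2$. In those cases all invariant contact structures are equivalent under the right action of the group $SU_2$ associated with $\delta$.

*The anticanonical map.* Suppose that $cZ+Y$, with $Y\in\mathfrak m$, normalizes $\mathfrak q$. Then $\Omega(Y,V)=0$, so $Y\in V$. The normalizer of $\mathfrak q$ is thus $\mathfrak q+\mathbb CZ$ in the standard case and $\mathfrak q$ otherwise. Accordingly, the map $gL\mapsto\operatorname{Ad}_g\mathfrak q$ of [4] is the circle bundle $M\to G/K$ in the first case, and a finite covering of its image in the second.

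## References

[1] D. N. Akhiezer, *Equivariant completions of homogeneous algebraic varieties by homogeneous divisors*, Ann. Global Anal. Geom. **1** (1983), 49–78.

[2] D. V. Alekseevsky and A. F. Spiro, *Invariant CR structures on compact homogeneous manifolds*, arXiv:math/9904054.

[3] D. V. Alekseevsky and A. F. Spiro, *Compact homogeneous CR manifolds*, arXiv:math/0012097.

[4] H. Azad, A. Huckleberry and W. Richthofer, *Homogeneous CR manifolds*, J. Reine Angew. Math. **358** (1985), 125–154.

[5] W. M. Boothby and H. C. Wang, *On contact manifolds*, Ann. of Math. **68** (1958), 721–734.

[6] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4–6 and 7–8, Hermann, Paris, 1968 and 1975.

[7] M. Brion, *On spherical varieties of rank one*, in: Group Actions and Invariant Theory (Montreal, 1988), CMS Conf. Proc. **10** (1989), 31–41.

[8] M. Brion and F. Pauer, *Valuations des espaces homogènes sphériques*, Comment. Math. Helv. **62** (1987), 265–285.

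[9] F. Knop, *Spherical roots of spherical varieties*, arXiv:1303.2466.

[10] D. Montgomery, *Simply connected homogeneous spaces*, Proc. Amer. Math. Soc. **1** (1950), 467–469.

[11] A. Morimoto and T. Nagano, *On pseudo-conformal transformations of hypersurfaces*, J. Math. Soc. Japan **15** (1963), 289–300.
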